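# The longest geodesic in mean-field first passage percolation: a phase transition and the limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n$ be the largest number of edges on a minimum-weight path in a randomly weighted graph. We find the asymptotic distribution of $H_n$ for $G(n,c/n)$, $c>1$, with any continuous positive weights of finite mean, and for the complete graph with weights $E^s$, where $E$ is exponential. The fluctuations are discrete Gumbel, and the $\log\log n$ correction changes sign at a phase transition. This disproves a conjecture of Bhamidi, van der Hofstad and Hooghiemstra for every $c>1$. It also closes the $\log\log n$ gap left by Addario-Berry, Broutin and Lugosi for the complete graph.

## 1. Introduction

A *geodesic* is a path that is the unique minimum-weight path between its endpoints. Let $H_n$ be the maximum number of edges of a geodesic.

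### Previous results

For $K_n$ with exponential weights, Addario-Berry, Broutin and Lugosi [1] answered a question of Janson [10]. They proved that with high probability (whp)
$$\alpha^\star\log n-O(\log\log n)\le H_n\le \alpha^\star\log n+\omega(n)$$
for any $\omega(n)\to\infty$. Here $\alpha^\star\approx3.5911$ solves $\alpha\log\alpha-\alpha=1$. Amini and Peres [3] found the limit of $H_n/\log n$ for random regular graphs with exponential weights.

For $G(n,c/n)$ with exponential weights, let $q<1$ solve $q=e^{-c(1-q)}$. Bhamidi, van der Hofstad and Hooghiemstra [6, Section 2] proved that whp
$$H_n\ge(d(c)-o(1))\log n,\qquad d(c)=\frac c{c-1}+\frac2{|\log (cq)|},$$
and conjectured that this is sharp.

For other weight laws, the geodesic between two *typical* vertices is well understood [4, 7, 8], but I know of no result giving even the first order of $H_n$. The maximum *weight* of a geodesic is a different problem, treated in [2, 5, 10].

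### New results

We consider two models, each with an intensity measure $\mu$ on $(0,\infty)$.

* **(ER)** The graph is $G(n,c/n)$ with $c>1$. The weights are i.i.d. with an atomless law $F$ on $(0,\infty)$ of finite mean. Put $\mu=cF$ and $h_*=-\log(cq)>0$.
* **(CG)** The graph is $K_n$. The weights are i.i.d. copies of $(nE)^s$, where $s>0$ and $E$ is standard exponential or uniform on $[0,1]$. Put $\mu[0,x]=x^{1/s}$, $q=0$ and $h_*=\infty$.

The function $h(\vartheta)=-\log\int e^{-\vartheta x}\mu(dx)$ is increasing and strictly concave. Let $\lambda>0$ be its zero, and set
$$\alpha=\min\Big\{\frac{1+\vartheta/\lambda}{h(\vartheta)}:\ 0<h(\vartheta)\le h_*\Big\}.$$
The derivative of this ratio has the sign of $h(\vartheta)-(\lambda+\vartheta)h'(\vartheta)$, which is strictly increasing. So the minimiser $\theta>\lambda$ is unique. From now on write
$$h=h(\theta),\qquad \xi=h'(\theta),\qquad \beta=1/(\lambda\xi).$$
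The sign of the derivative gives $\beta\le\alpha$, with equality if $h<h_*$. There are therefore three phases.

| phase | condition | $\kappa$ |
|---|---|---|
| bulk | $h<h_*$ | $-1/2$ |
| critical | $h=h_*$ and $\beta=\alpha$ | $1/2$ |
| pendant | $h=h_*$ and $\beta<\alpha$ | $1$ |

**Theorem.** In both models there is a constant $C_*\in(0,\infty)$ such that
$$\sup_{k\in\mathbb Z}\Big|\,\mathbb P(H_n<k)-\exp\big(-C_*(\log n)^{\kappa}e^{-h(k-\alpha\log n)}\big)\Big|\longrightarrow0 .$$
In particular, $H_n=\alpha\log n+\frac\kappa h\log\log n+O_{\mathbb P}(1)$.

The constant $C_*$ is obtained as a limit, and we do not give it in closed form.

**The conjecture of [6] is false for every $c>1$.** For standard exponential weights, $h(\vartheta)=\log\frac{1+\vartheta}c$ and $\lambda=c-1$. Hence
$$\alpha=\min_{0<x\le h_*}\Big(\frac2x+\frac c{c-1}\cdot\frac{e^x-1}x\Big)>d(c).$$
The phase is bulk, critical or pendant according as $(h_*-1)e^{h_*}$ is greater than, equal to or less than $1-2/c$. Numerically, the transition is at $c\approx2.15$.

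**The complete graph.** Here $h(\vartheta)=s^{-1}\log(\vartheta/\lambda)$ and $\theta=\alpha^\star\lambda$, so
$$H_n=s\alpha^\star\log n-\frac{s}{2\log\alpha^\star}\log\log n+O_{\mathbb P}(1).$$

### Method

We start from the key idea of [3], also used in [1]: a path lighter than the typical distance is nearly always a geodesic, so long geodesics can be found by counting light paths.

The main new step is a sharp converse (Lemma 5 and Proposition 6). A heavier path can be a geodesic only if the neighbourhoods of its two end portions grow slowly. We compute the cost of this up to constant factors. In the pendant phase the cost is worth paying, and about $(\alpha-\beta)\log n$ edges of the longest geodesic lie in trees hanging off the 2-core.

Two devices are adapted from [1]: controlling partial sums from both ends of a path, and counting locally lightest paths. The role of hanging trees is familiar from the unweighted diameter [12].

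### Quoted results

Besides textbook facts, we use the following.

* **Janson and Harris inequalities** (in the form of [11]). For decreasing events $A_i$ in a product space,
$$\prod_i(1-\mathbb P(A_i))\le\mathbb P(\text{no }A_i\text{ occurs})\le \exp\Big(-\sum_i\mathbb P(A_i)+\Delta/2\Big),$$
where $\Delta$ is the sum of $\mathbb P(A_i\cap A_j)$ over ordered dependent pairs $i\ne j$.
* **Stone's local limit theorem** [13]. Let $S_a$ be a sum of $a$ i.i.d. nonlattice variables of finite variance, and let $g_a$ be the normal density with the same mean and variance. For fixed $u>0$, $\mathbb P(S_a\in[z,z+u])=ug_a(z)+o(a^{-1/2})$, uniformly in $z$.
* **Ding, Lubetzky and Peres** [9, Theorem 1]. There is a random graph, made of a 2-core of linear size with an independent Poisson$(cq)$ Galton–Watson tree attached to each vertex, such that every property holding whp for it holds whp for the giant component of $G(n,c/n)$.

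## 2. Preliminaries

Put
$$\ell=\log n,\qquad T=\ell/\lambda,\qquad K=\alpha+1,\qquad M_a=ne^{\theta T-ha}=e^{-h(a-\alpha\ell)}.$$
By monotonicity in $k$, it suffices to treat sequences $k=k_n$ for which
$$\Lambda:=\ell^\kappa M_k$$
stays between two positive constants. Then $k=\alpha\ell+O(\log\ell)$.

The positive constants $C,\delta$ may change from line to line. We write $o_R(1)$ for a quantity whose $\limsup$ in $n$ tends to $0$ as $R\to\infty$.

Absent edges have weight $\infty$. The law of a single weight is at most $\mu/n$ on $(0,\infty)$, and at least $(1-n^{-1/2})\mu/n$ on $(0,2T]$. In (CG), the edges with $E\le3\ell/n$ whp form a spanning graph of diameter at most $\ell$. So in (CG) *we count only geodesics of weight at most $\ell^{s+2}$*.

Set $\rho=\theta\xi-h$ and $\chi=h(\alpha-\beta)$. Strict concavity gives $h>(\theta-\lambda)\xi$, that is, $\rho\beta<1$. Thus
$$\rho\beta=\chi-1,\qquad 0\le\chi<2. \tag{1}$$

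**Renewal estimates.** Let $U=\sum_{j\ge0}\mu^{*j}$. The renewal theorem for the probability measure $e^{-\lambda x}\mu(dx)$ gives a constant $c_U>0$ with
$$U[0,y]\sim c_Ue^{\lambda y},\qquad U^{*r}[0,y]\le (C(1+y))^re^{\lambda y}. \tag{2}$$
In particular, the weighted distance between two distinct vertices satisfies
$$\mathbb P(d(u,v)\le y)\le Ce^{\lambda (y-T)}. \tag{3}$$

**Tilting.** Under $\mathbf P$, let $x_1,x_2,\dots$ be i.i.d. with law $e^{h-\theta x}\mu(dx)$, which has mean $\xi$. Write $S_r=x_1+\dots+x_r$. Then
$$\mathbf P(S_r\in[z,z+1])\le Cr^{-1/2}\exp\big(-\theta|z-r\xi|/(8\sqrt r)\big). \tag{4}$$
To see this, tilt by a further $\pm\theta/(8\sqrt r)$ and apply the Berry–Esseen bound, which is uniform over these tilts.

**Planting.** To *plant* a path $v_0\dots v_a$ with weights $x=(x_1,\dots,x_a)$ is to overwrite the weights of its $a$ edges by $x$. Let $P(x)$ be the probability that the planted path has a given property. The expected number of oriented $a$-edge paths with that property is at most
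$$n\int P\,d\mu^{\otimes a}=M_a\,\mathbf E\big[e^{\theta(S_a-T)}P(x)\big]. \tag{5}$$
For $a\le K\ell$ and paths of weight at most $2T$, this is an asymptotic equality. The analogous product formula counts tuples of vertex-disjoint paths.

**The branching process.** Let each individual have children at ages forming a Poisson process of intensity $\mu$. Let $t_x$ be the birth time of $x$. The sum of $e^{-\lambda t_x}$ over a generation is a martingale, bounded in $L^2$ because $h(2\lambda)>0$. Its limit $W$ has mean $1$. The event $\{W=0\}$ agrees almost surely with extinction, which has probability $q$. Put
$$\varepsilon(y)=\mathbb P(0<W<e^{-\lambda(y-1)}).$$

**Lemma 1.** In (ER), $\varepsilon$ is integrable on $[0,\infty)$. In (CG), it decays faster than every power.

*Proof.* Let $Y=(-\lambda^{-1}\log W)^+$, conditioned on survival.

In (ER), follow the individuals with infinite progeny to their first branching, and select two such children there. Let $X$ be the total weight of the edges used. Their number has a geometric tail and is independent of the weights, so $\mathbb EX<\infty$. In (CG), select the first two children of the root and let $X$ be the second birth time, which has all moments.

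In both cases $Y\le X+\min(Y_1,Y_2)$, with $Y_1,Y_2$ independent copies of $Y$. So $u(y)=\mathbb P(Y>y)$ satisfies
$$u(y)\le\mathbb P(X>y/2)+u(y/2)^2.$$
Fix $j\ge1$. For large $y$ the last term is at most $2^{-j-1}u(y/2)$. Multiply by $y^{j-1}$, integrate over a bounded interval $[0,y_1]$, and absorb this term into the left side. It follows that $\mathbb EY^j<\infty$ whenever $\mathbb EX^j<\infty$. ∎

## 3. Exploring and connecting

Put $t=T/100$. Given at most $K\ell+1$ *roots*, declare them all *used*, and explore from each in turn as follows.

The root has label $0$. Process, one at a time, the vertices $x$ of its tree with label $t_x\le t$. To process $x$, examine one by one the pairs $xy$ with $y$ unused. If $xy$ is an edge (of weight at most $T$ in (CG)), then $y$ becomes used and is a child of $x$, with label $t_x+w(xy)$. *Abort* if the tree reaches $n^{1/10}$ vertices. In total at most $n^{1/5}$ vertices are used.

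The *frontier* of a root $v$ consists of the vertices of its tree with labels in $(t,2t]$. Let $Z_v=\sum e^{-\lambda t_x}$, summed over the frontier. Define the *delay*
$$D_v=(-\lambda^{-1}\log Z_v)^+$$
if there was no abort and $Z_v\ge e^{-\lambda t/4}$. Otherwise set $D_v=\infty$. Call $v$ *dead* if there was no abort and no label exceeds $t$.

**Lemma 2.** There is $\varepsilon_n=o(1/\ell)$ such that, conditionally on the earlier explorations, for all $y\ge0$,
$$\mathbb P(D_v>y)\le q+\varepsilon(y)+\varepsilon_n,\qquad \mathbb P(D_v>y,\ v\text{ not dead})\le\varepsilon(y)+\varepsilon_n.$$
In (CG), $\varepsilon_n$ is smaller than every power of $1/\ell$.

*Proof.* The weights from a processed vertex to its children are within total variation distance $\ell^{O(1)}n^{-1/2}$ of the corresponding Poisson process. By (2), the relevant part of the branching process has expected size at most $\ell^{O(1)}n^{1/100}$. So, except with probability $n^{-\delta}$, the exploration does not abort and agrees with the branching process.

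In that process, let $\mathcal L$ be the set of individuals born after time $t$ to parents born by time $t$. Then $W=\sum_{x\in\mathcal L}e^{-\lambda t_x}W_x$, where the $W_x$ are independent copies of $W$. Hence $W^t=\sum_{x\in\mathcal L}e^{-\lambda t_x}$ satisfies $\mathbb E(W-W^t)^2\le Ce^{-\lambda t}$. Also
$$\mathbb E(W^t-Z_v)\le\int_{[0,t]}e^{-\lambda u}U(du)\int_t^\infty e^{-\lambda x}\mu(dx)\le Ce^{-\lambda t/2}.$$
So $|W-Z_v|\le e^{-\lambda t/3}$ except with probability $n^{-\delta}$.

Outside these exceptional events, $D_v>y$ forces $W<e^{-\lambda(\min(y,t/4)-1)}$. Both claims follow with
$$\varepsilon_n=\varepsilon(t/4)+n^{-\delta}+\mathbb P(\text{extinction, with a birth after time }t).$$
The last term vanishes in (CG). In (ER) it is $o(1/t)$, because the total weight of the tree conditioned on extinction has finite mean. Lemma 1 and the monotonicity of $\varepsilon$ handle the first term. ∎

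Now condition on the explorations. Take a bounded number of pairs $uv$ of roots with finite delays, and numbers $|z_{uv}|\le T/4$ with $e^{\lambda z_{uv}}Z_uZ_v\le\ell^2$.

A *link* for $uv$ is a path from some $x$ in the frontier of $u$ to some $y$ in the frontier of $v$ such that:

* it has between $2$ and $3\theta T/h$ edges, and its interior vertices are unused;
* its weight is at most $T+z_{uv}-t_x-t_y$.

Links use only unexamined pairs. Each link extends through the two trees to a $u$–$v$ path of weight at most $T+z_{uv}$.

**Lemma 3.** Uniformly, the expected number of links is $m=(c_U+o(1))\sum_{uv} e^{\lambda z_{uv}}Z_uZ_v$, and
$$\mathbb P(\text{no link})=\exp\big(-(1+o(1))m+o(1)\big).$$

*Proof.* We have $\mu^{*j}[0,2T]\le e^{2\theta T-hj}$ and $T+z_{uv}-t_x-t_y\ge0.7T$. So the excluded lengths contribute negligibly to $U$, and (2) gives the formula for $m$. Each possible link has probability $o(1)$. By the Janson and Harris inequalities, it remains to show that $\Delta=o(1)$.

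Condition on a link $\pi$. Consider other links $\pi'$, for a pair $u'v'$ and with endpoints $x',y'$, that share an edge with $\pi$. Cut $\pi'$ at its vertices on $\pi$. Apart from edges of $\pi$, this leaves $r\ge1$ new segments. Their endpoints on $\pi$ can be chosen in at most $(C\ell)^{2r}$ ways. Given these and $x',y'$, the expected number of choices for $\pi'$ is, by (2), at most
$$(C\ell/n)^r\,n\,e^{\lambda(z_{u'v'}-t_{x'}-t_{y'})}.$$

Summing over $x',y'$, the terms with $r\ge2$ contribute $\ell^{O(1)}/n$. If $r=1$, one of $x',y'$ is an endpoint of $\pi$, say $x'$. Summing over $y'$ then gives at most $\ell^{O(1)}e^{-\lambda t}/Z_{u'}\le\ell^{O(1)}e^{-3\lambda t/4}$. Thus $\Delta\le mn^{-\delta}=o(1)$. ∎

Versions of the next lemma appear in [4, 5, 7, 8]. We prove the form we need.

**Lemma 4.** Fix a finite set of roots and numbers $g_v\ge0$. Condition all weights at each root $v$ to exceed $g_v$. Let the $W_v$ be independent, with $W_v$ distributed as $W$ after removing the root's children born by time $g_v$. Then, for fixed reals $z_{uv}$,
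$$\mathbb P\big(d(u,v)>T+z_{uv}\text{ for all pairs }uv\big)\to\mathbb E\exp\Big(-c_U\sum_{uv}e^{\lambda z_{uv}}W_uW_v\Big).$$
In (ER) with all $g_v=0$, this holds jointly with the following: whp $v$ lies in the giant component if $W_v>0$, and in a tree component of size $O_{\mathbb P}(1)$ otherwise.

*Proof.* The coupling in Lemma 2 gives $Z_v-W_v\to0$ in probability. By Lemma 3, applied to the pairs with finite delays, the probability of having no link has the stated limit.

By Fatou's lemma, the expected number of links is at least $c_U\sum e^{\lambda z_{uv}}\mathbb EW_u\mathbb EW_v-o(1)$. Note that $\mathbb EW_v=\int_{g_v}^\infty e^{-\lambda x}\mu(dx)$. Separating the first and last edges and using (2), the expected number of *all* $u$–$v$ paths of weight at most $T+z_{uv}$ is at most the same sum plus $o(1)$. So whp every such path comes from a link.

For the last assertion, if $W_v>0$ then whp the frontier has more than $\ell^2$ vertices, and whp only the giant component is that large. If $W_v=0$, then whp $v$ is dead and its tree is its whole component. ∎

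## 4. Which paths can be long geodesics?

In (ER), call a path *anchored* if both its endpoints lie in the 2-core of the giant component. Define
$$\psi(y)=\begin{cases}\min\{1,\ q+\varepsilon(y)+\varepsilon_n\}&\text{in (ER)},\\ \min\{1,\ C(1+y)^{-4/s}\}&\text{in (CG), with $C$ large}.\end{cases}$$
Let $\Phi(z)=1$ for $z\le0$, and $\Phi(z)=\min\{1,2\exp(-c_Ue^{\lambda z}/2)\}$ for $z>0$.

**Lemma 5.** Plant a path with $a\le K\ell$ edges and partial sums $S_i$, where $S_a\le\ell^{s+2}$ in (CG). Let $D_0,\dots,D_a\in[0,\infty]$ be independent with $\mathbb P(D_i>y)=\psi(y)$, and put
$$L=\min_i(S_i+D_i),\qquad L'=\min_i(S_a-S_i+D_i).$$
Then
$$\mathbb P(\text{the path is a geodesic})\le\mathbb E\,\Phi(S_a-T-L-L')+Ce^{-\delta\ell^2}. \tag{6}$$
For anchored geodesics we may replace the tails of $D_0$ and $D_a$ by $\min\{1,\varepsilon+\varepsilon_n\}$, at the price of adding $n^{-1/2}$ times the original bound.

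*Proof.* Explore from the vertices of the path, and first let the $D_i$ be their actual delays. Suppose $z=S_a-T-L-L'>0$. The indices $i,j$ attaining the two minima have finite delays and satisfy
$$S_j-S_i=T+z+D_i+D_j.$$
Define $z'$ by $e^{\lambda z'}Z_{v_i}Z_{v_j}=\min(e^{\lambda z},\ell^2)$. Both $Z$'s lie in $[e^{-\lambda t/4},n^{1/10}]$, so $|z'|\le T/4$. Also $z'\le z+D_i+D_j$. A link with parameter $z'$ therefore prevents the path from being a geodesic. By Lemma 3, the conditional probability of being a geodesic is at most $\Phi(z)+Ce^{-\delta\ell^2}$.

This bound increases with the delays. In (CG) we may cap the delays at $\ell^{s+2}$, since a capped delay cannot attain either minimum when $z>0$. By Lemma 2, the delays are then stochastically dominated by independent variables with tail $\psi$. This proves (6).

For the anchored version, consider the event that some unexamined, unplanted pair of used vertices is an edge. Given the explorations, it has probability at most $n^{-1/2}$ and is independent of the links. Off this event, a dead endpoint is not in the 2-core. So off this event we may reset the delay of a dead endpoint to $0$, and use the second bound of Lemma 2. ∎

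Call an $a$-edge path *$A$-regular* if

* $|S_a-T|\le A$ and $|a-\beta\ell|\le A\sqrt\ell$, and
* for every $r\le a/2$, its first $r$ edges and its last $r$ edges each have total weight within $Ar^{2/3}$ of $r\xi$.

In such a path, every initial or final segment of $r$ edges has weight $r\xi+O_A(r^{2/3})$. Every subpath of $r$ edges has weight $r\xi+O_A(\ell^{2/3})$.

In the bulk phase, let $N_a$ be the expected number of $a$-edge geodesics, and let $\omega_a=\mathbf 1_{a=k}$. In the other phases, let $N_a$ count only anchored geodesics, and let
$$\omega_a=(1+(k-a)^+)e^{-h(k-a)}.$$
Let $N_a^A$ be the part of $N_a$ coming from paths that are not $A$-regular.

**Proposition 6.** Whp $H_n<K\ell$. Moreover,
$$\sum_{a\le K\ell}\omega_aN_a\le C\Lambda,\qquad \sum_{a\le K\ell}\omega_aN^A_a=o_A(1).$$

*Proof.* Insert (6) into (5). The term $e^{-\delta\ell^2}$ is negligible, since the total $\mu^{\otimes a}$-mass of the allowed weight vectors is $e^{O(\ell\log\ell)}$.

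*Step 1: the cost of a slow end.* Let $\tau$ be the first $i\ge1$ with $S_i>\min_{l<i}(S_l+D_l)$, or $\infty$ if there is none. On $\{\tau=i\}$ this minimum equals $L$. Both this event and the value of $L$ on it depend only on $x_1,\dots,x_i$ and $D_0,\dots,D_{i-1}$. Reversing the order of the weights gives
$$J_r:=\int\mathbb P(\tau>r)\,d\mu^{\otimes r}=\int\prod_{l=1}^r\psi(S_l)\,d\mu^{\otimes r}.$$
In the anchored version, the factor $l=r$ is instead at most $\varepsilon(S_r)+\varepsilon_n$.

In (ER), take i.i.d. weights with law $F$. Let $j_0$ be the last $l$ with $S_l<\delta l$, or $0$ if there is none. For small $\delta$, Chernoff's bound gives $\mathbb P(j_0\ge l)\le C(q/2)^l$. Since $\sum_l\varepsilon(\delta l)<\infty$ and $\ell\varepsilon_n\to0$, we have $\prod_{l\le r}\psi(S_l)\le Cq^{r-j_0}$ for $r\le K\ell$. Therefore
$$J_r\le Ce^{-h_*r},\qquad J_r^{\rm anchored}\le Ce^{-h_*r}\big(\varepsilon(\delta r)+\varepsilon_n+2^{-r}\big). \tag{7}$$

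In (CG), use $\psi(S_l)\le\sqrt{\psi(x_l)}\sqrt{\psi(S_l)}$. The measure $\sqrt\psi\,d\mu$ is finite and $\sqrt\psi$ tends to $0$. So the same argument applies with an arbitrarily small number in place of $q$. Hence $J_r$ decays faster than every exponential.

Let $\eta=S_\tau-L>0$. Define a measure on the first $i$ weights by
$$Q_i(dx)=\mathbb E\big[e^{\theta L+\theta\eta/2};\tau=i\big]\mathbf P(dx)=e^{hi}\,\mathbb E\big[e^{-\theta\eta/2};\tau=i\big]\mu^{\otimes i}(dx).$$
Since $\eta\ge x_i-D_{i-1}$,
$$Q_i(dx)\le e^{hi}\,\mathbb P(\tau>i-1)\big(\psi(x_i/2)+e^{-\theta x_i/4}\big)\mu^{\otimes i}(dx).$$
So $Q_i$ is dominated by a finite measure that does not depend on $n$, and its mass satisfies $|Q_i|\le Ce^{hi}J_{i-1}\le C$.

In the bulk phase, and for the anchored version in the other phases, our bounds on $J_r$ give more:
$$\sum_{i\le K\ell}|Q_i|\le C,\qquad\sum_{R<i\le K\ell}|Q_i|=o_R(1). \tag{8}$$

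*Step 2: factorisation.* Define $\tau',\eta'$ in the same way from the other end.

If $\tau+\tau'>a$, then $\tau\ge i$ and $\tau'\ge a+1-i$ for some $1\le i\le a$. These two events involve disjoint sets of variables, and neither involves $x_i$. So this case contributes at most
$$n\ell^{O(1)}\sum_iJ_{i-1}J_{a-i}\le n^{-\delta}M_a.$$

Otherwise $\tau=i$ and $\tau'=j$, and there are $r=a-i-j\ge0$ middle edges, of total weight $S^{\rm mid}$ say. Then
$$z=S_a-T-L-L'=\eta+\eta'+S^{\rm mid}-T.$$
Since $e^{\theta z}\Phi(z)\le Ce^{-\theta|z|/2}$,
$$e^{\theta(S_a-T)}\Phi(z)\le C\,e^{\theta L+\theta\eta/2}\,e^{-\theta|S^{\rm mid}-T|/2}\,e^{\theta L'+\theta\eta'/2}.$$
Thus, up to an error of mass $n^{-\delta}M_a$, the intensity of the weight vectors of $a$-edge geodesics is at most
$$CM_a\sum_{i+r+j=a}Q_i\otimes\big(e^{-\theta|S_r-T|/2}\,\mathbf P\big)\otimes Q_j, \tag{9}$$
with the last block reversed.

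In every phase, (9) has mass at most $C\ell^2M_a$ without anchoring. Take $a=\lfloor K\ell\rfloor$. Since subpaths of geodesics are geodesics, this proves the first claim. The same bound shows that the extra term in the anchored version of Lemma 5 contributes at most $n^{-\delta}M_a$.

*Step 3: summation.* By (4), for $r\le K\ell$,
$$I_r:=\mathbf Ee^{-\theta|S_r-T|/4}\le C\ell^{-1/2}e^{-\delta|r-\beta\ell|/\sqrt\ell}.$$
For fixed $i,j$ we claim that $\sum_r\omega_{i+r+j}M_{i+r+j}I_r\le C\Lambda$. In the bulk phase the sum has a single term, at most $CM_k\ell^{-1/2}$. In the other phases it is at most
$$M_k\sum_r(1+(k-r)^+)I_r\le CM_k\big(\sqrt\ell+(k-\beta\ell)^+\big)\le C\Lambda.$$
With (8) and (9), this proves the first sum bound.

The same estimates show that each of the following contributes $o_R(1)$:

* an end block has more than $R$ edges, or weight more than $R$;
* $|S^{\rm mid}-T|>R$;
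* $|r-\beta\ell|>R\sqrt\ell$.

The remaining paths have $|S_a-T|\le3R$ and $|a-\beta\ell|\le 2R\sqrt\ell$. For them, use (5) with $P\le1$. By the law of the iterated logarithm, the partial-sum condition fails in a given half of the path with $\mathbf P$-probability $o_A(1)$. Given that half, (4) bounds the probability that $|S_a-T|\le3R$ by $C_R\ell^{-1/2}$. So for fixed $R$, the remaining irregular paths contribute $o_A(1)$. Let $A\to\infty$ and then $R\to\infty$. ∎

## 5. Planted regular paths

Fix a large $A$. In this section "regular" means $A$-regular, and constants may depend on $A$.

Plant a fixed number $p$ of vertex-disjoint regular paths. A *bridge* of another path is a subpath that joins two planted vertices, has no planted edge, and has no planted interior vertex. A path that meets the planted paths and has no bridge meets just one of them, in a single subpath (possibly one vertex).

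**Lemma 7.**

(a) The expected number of regular paths with a bridge is $o(1)$.

(b) Let $\gamma$ be a planted path with $a$ edges. The expected number of bridgeless regular $a'$-edge paths that meet $\gamma$ and omit exactly $r$ of its edges is at most
$$C(r+1)(r+1+|a-a'|)\,e^{h(a-a')}e^{\rho r+Cr^{2/3}}.$$

*Proof.* We use $\mu^{*j}[0,y]\le e^{\theta y-hj}$.

(a) A path with $b\ge1$ bridges consists of those bridges, planted subpaths, and at most two tails. The attachment points and lengths can be chosen in at most $(C\ell)^{3b+4}$ ways.

By regularity, a piece with $j$ edges has weight at most $j\xi+C\ell^{2/3}$. The expected number of choices for it is thus at most $e^{\rho j+C\ell^{2/3}}$ for a tail, and $1/n$ times this for a bridge. By (1), the total is at most
$$\sum_{b\ge1}n^{-b}e^{Cb\ell^{2/3}}n^{(\chi-1)^++o(1)}=o(1).$$

(b) There are $r+1$ choices of the shared subpath. The two tails have $r'=r+a'-a$ edges in all, which can be split in $r'+1$ ways. Their total weight exceeds that of the omitted edges by at most $2A$, so it is at most $r\xi+C(1+r^{2/3})$. Now apply the bound on $\mu^{*r'}$. ∎

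Let $\varphi_a$ be the value at $T$ of the normal density with the mean and variance of $S_a$ under $\mathbf P$. Work uniformly over $|a-\beta\ell|\le A\sqrt\ell$, where $\varphi_a\asymp\ell^{-1/2}$.

Condition on $|S_a-T|\le A$. Applying (4) to the opposite half of the path, as in Step 3, shows that with probability $1-o_{R'}(1)$,
$$|S_r-r\xi|\le r^{3/5}\quad\text{for }R'/2\le r\le a/2,\text{ and likewise from the other end.} \tag{10}$$
Next condition on the first and last $R'$ weights, and apply Stone's theorem to the sum of the others. Letting $R'\to\infty$ gives
$$\mathbf E\big[e^{\theta(S_a-T)};\text{ regular}\big]=(c_A+o(1))\varphi_a, \tag{11}$$
where $c_A>0$ for large $A$.

Let $\mathbf P_a^A$ be the probability measure obtained by normalising the measure in (11). The same argument shows that, under $\mathbf P_a^A$, the two sequences of end weights and the offset $y=S_a-T$ converge jointly, to a limit that does not depend on $a$. Any fixed number of end weights converge in total variation. The limit of $y$ is independent of them and has density proportional to $e^{\theta y}$ on $[-A,A]$.

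**Lemma 8.** Plant $p$ disjoint paths $\gamma_i$ with independent weight vectors of laws $\mathbf P^A_{a_i}$.

(a) The probability that all are geodesics tends to $\varrho^p$ for a constant $\varrho>0$, uniformly in the lengths. In (ER) the same holds for anchored geodesics, with another positive constant.

(b) In the bulk phase, let all $a_i=k$. Consider the event that each $\gamma_i$ is a geodesic and meets no lighter regular $k$-edge geodesic. Its probability tends to $\bar\varrho^{\,p}$ for a constant $\bar\varrho\ge0$.

*Proof.* We prove (b) first, by approximating the event with one covered by Lemma 4.

*Competitors differ only near the ends.* In the bulk phase $\rho<0$. By Lemma 7, with probability $1-o_R(1)$ every regular $k$-edge path meeting $\gamma_i$ is bridgeless and omits at most $R$ edges of $\gamma_i$. Its tails then have at most $R$ edges, each of weight at most $g=R\xi+AR^{2/3}$.

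From the first and last $R+1$ vertices of each $\gamma_i$, reveal all unplanted paths with at most $R$ edges, each of weight at most $g$. Whp these form disjoint trees that avoid the other planted vertices. The trees converge in total variation to independent truncated branching processes. Let $\Gamma_i$ be the tree formed by $\gamma_i$ and its end trees. Let $d'$ be the distance in the graph with the edges of all the $\Gamma_i$ removed.

*Shortcuts start and finish near the ends.* By (3), whp $d'>0.9T$ between any two of the $O_{\mathbb P}(\ell)$ vertices of $\bigcup\Gamma_i$. A path of weight at most $T+A$ between such vertices therefore makes at most one excursion from this forest.

Let $\gamma'\subset\Gamma_i$ be $\gamma_i$ or one of its competitors, with endpoints $x,x'$. Then $\gamma'$ fails to be a geodesic exactly when
$$d_{\Gamma_i}(x,u)+d'(u,v)+d_{\Gamma_i}(v,x')<w(\gamma') \tag{12}$$
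for some distinct $u,v\in\Gamma_i$. Here $u$ must be within $0.1T+A$ of $x$, and $v$ within $0.1T+A$ of $x'$.

By (3), a given pair satisfies (12) with probability at most $Ce^{-\lambda(d_{\Gamma_i}(x,u)+d_{\Gamma_i}(v,x'))}$. By regularity, these bounds have uniformly summable tails along $\gamma_i$. For $R'\gg R$, let $V_i$ consist of the end trees and the first and last $R'$ vertices of $\gamma_i$. For fixed $R$, restricting (12) to $u,v\in V_i$ changes the event with probability $o_{R'}(1)$. By (10), with the same error, the regularity of each competitor is decided by the offset $y_i$ and the weights within $V_i$.

*Passing to the limit.* Up to these errors, the event for $\gamma_i$ is a fixed function of its end weights, its end trees, $y_i$, and the array $(d'(u,v)-T)_{u,v\in V_i}$.

Condition on the end weights and trees. Apply Lemma 4 with $g_v=g$ at tree vertices of depth less than $R$, and $g_v=0$ at the other vertices. The removal of $O(\ell)$ specified pairs whp has no effect on that lemma. The limiting arrays for different $i$ are independent, and their entries have no finite atoms.

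The function is determined by finitely many linear inequalities in $y_i$ and the array, and equality has limiting probability zero in each. So the probability of the approximating event converges to the $p$-th power of a constant depending on $R,R'$. Letting $R'\to\infty$ and then $R\to\infty$ proves (b).

For (a), run the same argument with no end trees and only $\gamma'=\gamma_i$. This does not use $\rho<0$. It gives
$$\varrho=\mathbb E\exp\big(-c_Ue^{\lambda y}\widetilde W\widetilde W'\big)>0,\qquad \widetilde W=\sum_{j\ge0}e^{-\lambda S_j}W_j<\infty,$$
where $\widetilde W'$ is the analogous sum from the other end.

Finally, consider anchoring. If both endpoints lie in the giant component of the unplanted graph, the planted path lies in the 2-core of the giant. If an endpoint lies in a small tree component, then whp that tree contains no other planted vertex, and the path is not anchored. By Lemma 4, anchoring therefore inserts the indicator of $\{W_0W_0'>0\}$ into the expectation, which stays positive. ∎

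## 6. Proof of the Theorem

In each phase we define a family of unoriented *candidate* paths. A *leader* is a candidate that shares no vertex with a lighter candidate. A leader exists if and only if a candidate exists. Distinct leaders are vertex-disjoint, so the factorial moments of their number are computed by planting disjoint paths.

We will show that for each large $A$ there is $C_A>0$ such that
$$\mathbb P(\text{no candidate})=e^{-C_A\Lambda}+o(1), \tag{13}$$
$$\big|\mathbb P(H_n<k)-\mathbb P(\text{no candidate})\big|=o_A(1). \tag{14}$$
The expected number of leaders will be $C_A\Lambda+o(1)$, so $C_A$ is bounded by Proposition 6. The families of candidates increase with $A$, so $C_A$ is nondecreasing. The Theorem then follows with $C_*=\lim_{A\to\infty}C_A$.

### The bulk phase

The candidates are the $A$-regular $k$-edge geodesics. We have $H_n\ge k$ exactly when some geodesic has $k$ edges, so Proposition 6 gives (14).

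By (5), (11) and Lemma 8(b), the $p$-th factorial moment of the number of leaders is
$$\big(\tfrac12c_A\bar\varrho\,M_k\varphi_k\big)^p+o(1).$$
Since $k-\beta\ell=O(\log\ell)$, the quantity $\sqrt\ell\,\varphi_k$ has a positive limit. The method of moments gives (13) with some $C_A\ge0$.

The number of candidates has mean bounded below, by Lemma 8(a). Its second moment is bounded above, by (11) and Lemma 7. So a candidate exists with probability bounded away from zero, and $C_A>0$.

### The critical and pendant phases

We are now in (ER), with $e^{-h}=cq$. Let $B_v$ be the height, in edges, of the tree hanging from a vertex $v$ of the 2-core of the giant. Let $n_b$ be the number of core vertices with $B_v\ge b$.

Let $\pi_b$ be the probability that a Poisson$(cq)$ Galton–Watson tree has height at least $b$. Classically, $\pi_b\sim c_0e^{-hb}$ with $c_0>0$. Put $b_0=\lfloor\ell/h-\sqrt\ell\rfloor$. Whp $n_0\ge\delta n$ and
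$$\begin{aligned}
&|n_b-n_0\pi_b|\le n_0\pi_b/\ell&&\text{for }b\le b_0,\\
&n_b\le n_0\pi_b\log\ell&&\text{for all }b,\\
&n_b=0&&\text{for }b>\ell/h+\sqrt\ell.
\end{aligned} \tag{15}$$
Indeed, by [9] it suffices to check these for independent trees. They follow, respectively, from Chebyshev's inequality, the maximal inequality for the martingale $n_b/\pi_b$, and Markov's inequality.

**Reduction to the core.** Since $h\alpha=1+\theta/\lambda>2$, (15) shows that no single hanging tree contains a $k$-edge path.

A root with finite delay has more than $\ell^2$ frontier vertices. By Lemma 2, the expected number of $k$-edge paths in components of size at most $\ell^2$ is thus at most $nc^k(q+\varepsilon_n)^k=o(1)$. So whp there is no $k$-edge path outside the giant.

Hence, whp, $H_n\ge k$ if and only if some anchored geodesic, with $a$ edges and endpoints $u\neq v$, satisfies
$$B_u+B_v\ge k-a. \tag{16}$$

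**Replacing heights by independent marks.** Given the weighted core and the multiset of heights, the heights are assigned to the core vertices uniformly at random. On (15), uniformly in $m\in\mathbb Z$, this conditional law satisfies
$$\mathbb P\big(B_u+B_v\ge m,\ \max(B_u,B_v)>b_0\big)=o\big((1+m^+)e^{-hm}\big).$$
For $m\le b_0/2$, this follows from $\mathbb P(B_u>b_0)\le Ce^{-hb_0}$. For $m>b_0/2$, there are $O(\sqrt\ell)$ possible values of $B_u$ above $b_0$, and each contributes at most $C(\log\ell)^2e^{-hm}$. By Proposition 6, we may therefore replace $B$ by $\min(B,b_0)$ in (16).

Realise the random assignment using independent uniform variables $\zeta_v$, $v\in[n]$, giving larger heights to core vertices with smaller $\zeta_v$. Define the *marks*
$$B_v^\pm=\max\{b\le b_0:\ b=0\text{ or }\zeta_v\le(1\pm2/\ell)\pi_b\}.$$
By (15) and Chebyshev's inequality, whp $B_v^-\le\min(B_v,b_0)\le B_v^+$ for all core vertices. For either sign, the marks are i.i.d. and independent of the weighted core.

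Let $P_m=\mathbb P(B_u^\pm+B_v^\pm\ge m)$. Summing over the value of $B_u^\pm$ gives $P_m\le C(1+m^+)e^{-hm}$ for all $m$. It also gives, uniformly for $m=O(\ell^\kappa)$,
$$P_m=e^{-hm}\big(c_0^2(1-e^{-h})f(m)+o(\ell^\kappa)\big),\qquad f(m)=\min(m,2b_0-m)^+. \tag{17}$$

Fix a sign. The candidates are the $A$-regular anchored geodesics that satisfy (16) with these marks. We will prove (13) with the same $C_A$ for both signs. Then (14) follows from the two-sided bound on the heights, Proposition 6, and the inequality $P_{k-a}\le C\omega_a$.

**The mean.** By (5), (11) and Lemma 8(a), the expected number of ordered $p$-tuples of disjoint candidates is
$$\Big(\tfrac12c_A\varrho\sum_{|a-\beta\ell|\le A\sqrt\ell}M_a\varphi_aP_{k-a}\Big)^p+o(1). \tag{18}$$
We have $M_ae^{-h(k-a)}=M_k$. In the critical phase, $f(k-a)=(\beta\ell-a)^++O(\log\ell)$. In the pendant phase, $f(k-a)\sim\min(\chi,2-\chi)\ell/h$, and $0<\chi<2$ by (1).

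In both cases $\ell^{-\kappa}\sum_a\varphi_af(k-a)$ is asymptotically a Gaussian Riemann sum with a positive limit. By (17), the expression (18) equals $(C_A\Lambda)^p+o(1)$, with $C_A>0$ independent of the sign.

**Candidates do not cluster.** It remains to show that (18) also counts tuples of leaders. Plant $p$ disjoint regular paths, and condition on the marks of their endpoints. Let $\gamma$ be one of them, with $a$ edges. Put $m=k-a$, and let $B^*$ be the larger of its two endpoint marks.

For any fixed $\epsilon>0$, summing over the value of the larger mark gives
$$\mathbb P\big(B^\pm_u+B^\pm_v\ge m,\ B^*>\min(m,b_0)-\epsilon\ell^\kappa\big)\le C(1+\epsilon\ell^\kappa)e^{-hm}.$$
Such marks contribute $O(\epsilon)$ to (18). We may therefore assume
$$m-B^*\ge(m-b_0)^++\epsilon\ell^\kappa. \tag{19}$$

By Lemma 7(a), we can ignore competitors with a bridge. A bridgeless path $\gamma'\ne\gamma$ meeting $\gamma$ shares at most one endpoint with $\gamma$, and its other endpoint marks are unconditioned. If it has $a'$ edges, it satisfies (16) with probability at most $C\ell e^{-h(k-a'-B^*)}$. By Lemma 7(b), the expected number of such candidates is at most
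$$\ell^{O(1)}e^{-h(m-B^*)}\sum_{r\le a}e^{\rho r+Cr^{2/3}}.$$

In the critical phase $\rho<0$. The sum is then bounded, and by (19) the whole expression is at most $\ell^{O(1)}e^{-h\epsilon\sqrt\ell}$.

In the pendant phase, (1) bounds the sum by $n^{(\chi-1)^++o(1)}$. Also $h(m-b_0)^+=(\chi-1)^+\ell+o(\ell)$. By (19), the expression is at most $n^{-h\epsilon+o(1)}$.

Both bounds tend to $0$. Letting $\epsilon\to0$, the $p$-th factorial moment of the number of leaders is $(C_A\Lambda)^p+o(1)$. This proves (13) and completes the proof of the Theorem. ∎
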